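\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\capa}{cap}

\title[Stability for rough unknown boundaries]{Logarithmic stability for unknown Lipschitz and rougher boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one pair of voltage and current measurements determines an unknown grounded boundary with logarithmic stability in the class of Lipschitz domains, in every dimension. The estimate holds for all non-trivial non-negative voltages and for almost all sign-changing ones. It extends to fractal boundaries under the quasihyperbolic boundary condition, and to small sound-soft Lipschitz obstacles probed by one plane wave from almost any direction.
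\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and main results}
A classical inverse problem asks for the shape of a conductor $D\subset\R^n$ whose boundary is only partly accessible. A voltage $f$ is applied on the accessible part, the unknown part is grounded, and the potential solves
\[
\dive(A\nabla u)=0 \quad\text{in } D.
\]
One measures the current $\Lambda_Df=A\nabla u\cdot\nu$ on a piece of the accessible boundary. A theorem of Alessandrini, Beretta, Rosset and Vessella \cite{ABRV} states that, for domains with uniformly $C^{1,\alpha}$ boundaries,
\begin{equation}\label{eq:data}
\|\Lambda_{D_1}f-\Lambda_{D_2}f\|\le\eps
\end{equation}
implies
\begin{equation}\label{eq:log}
d(D_1,D_2)\le C|\log\eps|^{-\gamma}.
\end{equation}
Here and below $0<\eps\le 1/20$, and $d$ is the Hausdorff distance between the complements. A logarithmic modulus is the best one can have in problems of this kind \cite{Ale97,DR}.

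Smoothness enters the proof of \eqref{eq:log} twice. It ensures that two nearby boundaries are graphs in common coordinates, so that smallness of $u_1-u_2$ can be propagated up to the boundary of $D_1\cap D_2$. It also provides a doubling inequality at the boundary, which bounds the rate at which $u_i$ vanishes. Neither step is available for Lipschitz domains. The intersection of two arbitrarily close Lipschitz domains can have cusps, thin necks and many components, and then already the first step only yields a doubly logarithmic bound.

This paper is about the following question, which to our knowledge has remained open for $n\ge3$: \emph{Does logarithmic stability hold for general Lipschitz boundaries?}

We show that it does, for every non-negative voltage and for almost every other one. The natural setting turns out to be that of H\"older domains, in which the quasihyperbolic distance grows logarithmically. The terminology of the next theorem is explained in Section \ref{sec:setup}. Uniformly bounded, uniformly Lipschitz domains sharing the accessible part satisfy all of its geometric hypotheses, and a positive input is a non-trivial non-negative Lipschitz voltage.

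\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $D_1,D_2$ be admissible H\"older domains satisfying \eqref{eq:data}.
\begin{itemize}
\item[(a)] If $f$ is a positive input, then \eqref{eq:log} holds with $C,\gamma>0$ independent of $D_1$, $D_2$ and $\eps$.
\item[(b)] Let the domains be solid, let $f_0$ be a positive input and let $f_1$ be any input. There is a set $Z\subset\R$ of Hausdorff dimension zero such that \eqref{eq:log} holds for $f=f_1+af_0$ whenever $a\notin Z$. The set $Z$ and the constants are independent of $D_2$ and $\eps$.
\item[(c)] If the domains are solid and $f$ is any non-trivial input, then
\[
d(D_1,D_2)\le C(\log|\log\eps|)^{-\gamma}
\]
with $C,\gamma>0$ independent of $D_1$, $D_2$ and $\eps$.
\end{itemize}
\end{theorem}

Part (a) covers cracks and fractal boundaries as well. A version of (b) with constants independent of $D_1$ is given in Remark \ref{rem:uniform}. Section \ref{sec:necessity} shows that the H\"older condition marks the limit of validity of \eqref{eq:log}.

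Behind Theorem \ref{thm:main} is an estimate for the potentials. It holds for all inputs, and it asks nothing of the unknown boundaries except a capacity density condition.

\begin{theorem}\label{thm:potentials}
Let $n\ge2$, let $D_1,D_2$ be admissible domains, and let $u_1,u_2$ be the potentials of an input $f$ with $\|f\|\le1$. If \eqref{eq:data} holds, then
\[
\|\nabla(u_1-u_2)\|_{L^2(\R^n)}+\sup_{\R^n}|u_1-u_2|\le C|\log\eps|^{-\gamma},
\]
where $C,\gamma>0$ depend only on the fixed data.
\end{theorem}

The same method applies to scattering. For a sound-soft obstacle $K$, a wave number $\kappa>0$ and a direction $\omega\in S^{n-1}$, let $\Psi_K^\infty(\cdot,\omega)$ be the far-field pattern produced by the incident wave $e^{i\kappa x\cdot\omega}$. We work under the smallness condition of the uniqueness theorem of Colton and Sleeman \cite{CS}.

\begin{theorem}\label{thm:scattering}
Let $n\ge 2$ and let $\kappa^2$ be smaller than the first Dirichlet eigenvalue of the unit ball. Let $\mathcal K$ be a class of non-empty obstacles in the closed unit ball with uniformly Lipschitz boundaries and connected complements. There are $C,b,\gamma>0$ such that, for each $K_1\in\mathcal K$ and $\tau\in(0,1)$, the following holds for all $\omega$ outside a set of measure at most $\tau$. If $K_2\in\mathcal K$ and
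\[
\|\Psi^\infty_{K_1}(\cdot,\omega)-\Psi^\infty_{K_2}(\cdot,\omega)\|_{L^2(S^{n-1})}\le\eps,
\]
then the Hausdorff distance between $K_1$ and $K_2$ is at most $C\tau^{-b}|\log\eps|^{-\gamma}$.
\end{theorem}

We do not know whether the exceptional set in Theorem \ref{thm:main}(b) can be removed for non-trivial inputs. For such exceptional inputs we only prove (c). Insulating boundaries are not treated here.

The proof of Theorem \ref{thm:main} has three parts. First, the three-ball inequality makes $u_1-u_2$ extremely small on a quasihyperbolic ball of $D_1\cap D_2$ of radius comparable to $\log|\log\eps|$. Second, we show that the energy of the two potentials outside this ball decays exponentially in the radius, whatever the intersection looks like. This is the main new step. Every point of the intersection is closer to one of the two boundaries, and where the potentials nearly agree, the Hardy inequality for that boundary controls both of them. Third, we bound the potentials from below. Harnack chains do this for positive inputs, and a covering argument transfers the bound to almost every input. No doubling inequality at the boundary is needed.

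\subsection*{Literature on unknown boundaries and related methods}
In the plane, logarithmic stability goes back to Beretta and Vessella \cite{BV}. Rough conductivities and less regular defects were treated in \cite{Ron99,AR}, and Rondi \cite{Ron05} obtained the optimal estimate for insulating Lipschitz cracks from two suitably chosen measurements. These works use complex analysis and quasiconformal maps. In $\R^3$, Cheng, Hon and Yamamoto \cite{CHY} proved an estimate of logarithmic type for the Laplacian when the unknown Lipschitz surface is a graph over a given plane. The general $C^{1,\alpha}$ result is that of \cite{ABRV}, and \cite{Ves} surveys its extensions. The viewpoint of recovering the potential before the domain appears in \cite{Ron06} for insulating defects. For sound-soft obstacles and one incident wave, Isakov \cite{Isa} proved a doubly logarithmic estimate for smooth star-shaped obstacles, and Sincich and Sini \cite{SS} proved a local logarithmic estimate for regular obstacles.

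Our first step is the standard propagation of smallness, for which we follow \cite{ARRV}. The second combines the Hardy inequality of Ancona \cite{Anc} and Lewis \cite{Lew} with Widman's hole filling \cite{Wid}. For one solution in one domain it would be a decay estimate of Agmon type \cite{Agm}. For H\"older domains we refer to \cite{BP,GM,SmSt}.

\subsection*{Plan of the paper}
Section \ref{sec:setup} contains the definitions and the results we quote. In Section \ref{sec:outline} we reduce Theorems \ref{thm:main} and \ref{thm:potentials} to four lemmas, which are proved in Sections \ref{sec:small}--\ref{sec:lower}. Theorem \ref{thm:scattering} is proved in Section \ref{sec:scattering}. The last two sections concern sharpness and examples.

\section{Geometric and analytic set-up}\label{sec:setup}

Let $A$ be a real, symmetric, uniformly elliptic and Lipschitz continuous matrix function on $\R^n$, and write $L=\dive A\nabla$. We fix $R\ge1$, $c_0>0$ and the following objects in $B(0,R)$:
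\begin{itemize}
\item a Lipschitz domain $U$, the known part of the body, and a point $x_0\in U$;
\item an open set $V$, so that $\partial U\cap V$ is the accessible boundary;
\item a ball $W\subset V$ centred on $\partial U$, where the current is measured.
\end{itemize}
Together with $n$ and $A$, these are the \emph{fixed data}. The letters $C,c,\gamma$ denote positive constants that may change from line to line. They depend on the fixed data and, where relevant, on the inputs and on the constant $M$ below. They never depend on the domains or on $\eps$ unless we say so.

For an open set $G\subset B(0,R)$, let $\delta_G(x)=\dist(x,\R^n\setminus G)$. The quasihyperbolic distance is
\[
k_G(x,y)=\inf_\Gamma\int_\Gamma\frac{ds}{\delta_G},
\]
where $\Gamma$ runs over rectifiable curves from $x$ to $y$ in $G$. It is infinite if there is no such curve. We abbreviate
\[
k_G(x)=k_G(x,x_0),\qquad B_G(x)=B(x,\delta_G(x)/8).
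\]
We use the elementary inequalities \cite{GP}
\begin{equation}\label{eq:GP}
\Bigl|\log\frac{\delta_G(x)}{\delta_G(y)}\Bigr|\le k_G(x,y),\qquad
\log\Bigl(1+\frac{|x-y|}{\delta_G(x)}\Bigr)\le k_G(x,y).
\end{equation}
In particular, the sets $\{k_G\le t\}$ are compact in $G$. Where $k_G$ is finite, it is locally Lipschitz with $|\nabla k_G|\le1/\delta_G$.

\begin{definition}[Classes of domains]
A domain $D$ is \emph{admissible} if $U\subset D\subset B(0,R)$, $D\cap V=U\cap V$, and
\begin{equation}\label{eq:cdc}
\capa\bigl(\overline{B(\xi,r)}\setminus D,\,B(\xi,2r)\bigr)\ge c_0r^{n-2},\qquad \xi\notin D,\ r>0,
\end{equation}
where $\capa$ is the variational $2$-capacity. An admissible domain is
\begin{itemize}
\item a \emph{H\"older domain}, with a fixed constant $M\ge1$, if
\begin{equation}\label{eq:holder}
k_D(x)\le M\log\frac{R}{\delta_D(x)}+M,\qquad x\in D;
\end{equation}
\item \emph{solid} if $B(\xi,r)\setminus D$ contains a ball of radius $c_0r$ whenever $\xi\notin D$ and $0<r\le R$.
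\end{itemize}
\end{definition}

Given two admissible domains, we write $\delta_i=\delta_{D_i}$ and $k_i=k_{D_i}$. Then
\begin{equation}\label{eq:d}
d(D_1,D_2)=\sup\{\delta_i(x): x\in D_i\setminus D_{3-i},\ i=1,2\}.
\end{equation}

\begin{rem}
For uniformly Lipschitz domains, $d=d(D_1,D_2)$ also controls the Hausdorff distance of the boundaries. Indeed, let $d>0$ be small. A point of $\partial D_1$ is within distance $d$ of $\R^n\setminus D_2$, and within distance $Cd$ of a point with $\delta_1>d$, which must lie in $D_2$.
\end{rem}

\begin{definition}[Inputs, potentials and currents]
An \emph{input} is a real Lipschitz function $f$ on $\R^n$ with support in $V$. We put $\|f\|=\|f\|_\infty+\|\nabla f\|_\infty$. An input is \emph{non-trivial} if it does not vanish identically on $\partial U$, and \emph{positive} if in addition $f\ge0$.

The \emph{potential} of $f$ in an admissible domain $D$ is the weak solution of $Lu=0$ with $u-f\in H^1_0(D)$, extended by $u=f$ outside $D$. The \emph{current} is the functional
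\[
\Lambda_Df(\varphi)=\int_DA\nabla u\cdot\nabla\varphi\,dx,\qquad\varphi\in H^1_0(W).
\]
The norm in \eqref{eq:data} is that of the dual of $H^1_0(W)$, which is an $H^{-1/2}$ norm on $\partial U\cap W$.
\end{definition}

The set $D_i\setminus D_{3-i}$ does not meet $V$. Hence
\begin{equation}\label{eq:vanish}
u_{3-i}=0\quad\text{on } D_i\setminus D_{3-i}.
\end{equation}

We quote three results. If $D$ is admissible, then by \cite{Anc,Lew} the Hardy inequality
\begin{equation}\label{eq:hardy}
\int_D\frac{v^2}{\delta_D^2}\le C\int_D|\nabla v|^2,\qquad v\in H^1_0(D),
\end{equation}
holds. By the maximum principle and the boundary regularity theory in \cite[Chapter 6]{HKM}, potentials in admissible domains satisfy
\begin{equation}\label{eq:cont}
\sup|u|\le\|f\|,\qquad\|u\|_{C^{\alpha}(\R^n)}\le C\|f\|,
\end{equation}
with $\alpha>0$ depending on the fixed data. Finally, there is $\theta\in(0,1)$ such that every solution of $Lv=0$ in $B(x,4r)$, $r\le R$, satisfies
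\begin{equation}\label{eq:three}
\sup_{B(x,2r)}|v|\le C\Bigl(\sup_{B(x,r)}|v|\Bigr)^{\theta}\Bigl(\sup_{B(x,4r)}|v|\Bigr)^{1-\theta}.
\end{equation}
This is the three-spheres inequality of \cite{ARRV} combined with local boundedness of solutions.

\begin{lemma}\label{lem:chain}
Let $Lv=0$ in an open set $G\subset B(0,R)$ and let $k_G(x,y)\le t$.
\begin{itemize}
\item If $v\ge0$, then $v(y)\ge e^{-C(t+1)}v(x)$.
\item Let $0<a,s\le1$. If $|v|\le1$ in $G$ and $|v|\le s$ in $B(x,a\delta_G(x))$, then
\[
\sup_{B_G(y)}|v|\le Cs^{\exp(-C(t+1))},
\]
where $C$ also depends on $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Subdividing a nearly minimal curve, we find points $x=z_1,\dots,z_N=y$ with $N\le C(t+1)$ and $k_G(z_j,z_{j+1})\le1/100$. By \eqref{eq:GP}, we have $B_G(z_{j+1})\subset2B_G(z_j)$, and clearly $4B_G(z_j)\subset G$. The first claim follows from Harnack's inequality.

For the second, let $m_j=\sup_{B_G(z_j)}|v|$. Finitely many applications of \eqref{eq:three} to concentric balls give $m_1\le Cs^c$. Moreover $m_{j+1}\le Cm_j^\theta$, so that $m_N\le C^{1/(1-\theta)}m_1^{\theta^N}$.
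\end{proof}

\section{The main line of the argument}\label{sec:outline}

\begin{proof}[Proof of Theorem \ref{thm:potentials}]
Set
\[
G=D_1\cap D_2,\qquad k=k_G,\qquad w=u_1-u_2,\qquad\sigma(t)=\sup_{\{k\le t\}}|w|.
\]
Note that $k=\infty$ outside the component of $G$ containing $x_0$. The first lemma carries the smallness of the data to quasihyperbolic balls.

\begin{lemma}\label{lem:small}
There is $C_1>0$ such that $\sigma(t)\le C\eps^{\exp(-C_1(t+1))}$ for all $t\ge0$.
\end{lemma}

It is proved in Section \ref{sec:small}. The set $\{k\le t\}$ may miss much of $G$, and it misses all of $D_1\setminus D_2$ and $D_2\setminus D_1$. The second lemma, proved in Section \ref{sec:decay}, shows that little is lost.

\begin{lemma}\label{lem:decay}
For every integer $T\ge0$,
\[
\int_{\R^n}|\nabla w|^2\le Ce^{-cT}+Ce^{2T}\sigma(T+1)^2.
\]
\end{lemma}

Let $\lambda=|\log\eps|$ and let $T$ be the integer part of $(\log\lambda)/(2C_1)$. Lemma \ref{lem:small} gives $\sigma(T+1)\le C\exp(-c\sqrt\lambda)$, and so Lemma \ref{lem:decay} gives $\|\nabla w\|_2\le C\lambda^{-\gamma}$. As $w$ vanishes outside $B(0,R)$, the same bound holds for $\|w\|_2$.

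Let $\mu=\sup|w|$. By \eqref{eq:cont}, we have $|w|\ge\mu/2$ on a ball of radius $c\mu^{1/\alpha}$. Hence $\mu^{2+n/\alpha}\le C\|w\|_2^2$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the notation $\lambda=|\log\eps|$. By linearity, Theorem \ref{thm:potentials} applies to every input, with $C$ depending on an upper bound for $\|f\|$. To pass from potentials to domains we need lower bounds. The next two lemmas are proved in Section \ref{sec:lower}.

\begin{lemma}\label{lem:lower}
Let $D$ be admissible.
\begin{itemize}
\item[(i)] The potential $h$ of a positive input satisfies $h\ge ce^{-Ck_D}$ in $D$.
\item[(ii)] The potential $u$ of a non-trivial input satisfies
\[
\sup_{B_D(y)}|u|\ge\exp\bigl(-e^{C(k_D(y)+1)}\bigr),\qquad y\in D.
\]
\item[(iii)] There are points $y_j\in D$ with $\sum_je^{-nk_D(y_j)}\le C$ such that every ball $B_D(y)$, $y\in D$, contains some $y_j$ with $k_D(y_j)\le k_D(y)+1$.
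\end{itemize}
\end{lemma}

Fix $x\in D_i\setminus D_{3-i}$. By \eqref{eq:d}, we have to bound $\delta_i(x)$. If $f$ is positive, then Lemma \ref{lem:lower}(i), \eqref{eq:vanish} and Theorem \ref{thm:potentials} give
\[
ce^{-Ck_i(x)}\le u_i(x)=|u_1(x)-u_2(x)|\le C\lambda^{-\gamma}.
\]
Thus $k_i(x)\ge c\log\lambda-C$, and \eqref{eq:holder} proves (a).

A sign-changing potential may be small at a single point. For solid domains, a discrepancy forces $u_1$ to be small on a whole ball, whichever of the two domains contains $x$.

\begin{lemma}\label{lem:witness}
Let $D_1,D_2$ be solid admissible domains and let $x\in D_i\setminus D_{3-i}$. There is $y\in D_1$ with $k_1(y)\le C(k_i(x)+1)$ such that
\[
\sup_{B_{D_1}(y)}|u_1|\le C|\log\eps|^{-\gamma}
\]
for every input with $\|f\|\le1$ that satisfies \eqref{eq:data}.
\end{lemma}

Lemmas \ref{lem:witness} and \ref{lem:lower}(ii), together with \eqref{eq:holder}, give $\log\lambda\le Ce^{Ck_i(x)}\le C\delta_i(x)^{-C}$. This is (c).

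For (b), let $y_j$ be the points of Lemma \ref{lem:lower}(iii) for $D_1$. Suppose that, for some $\eta\in(0,1]$ and $m\ge1$,
\begin{equation}\label{eq:nondeg}
|u_1(y_j)|\ge\eta e^{-mk_1(y_j)}\qquad\text{for all } j.
\end{equation}
Then Lemma \ref{lem:witness} gives $\eta e^{-Cm(k_i(x)+1)}\le C\lambda^{-\gamma}$. By \eqref{eq:holder}, it follows that $\eta(c\delta_i(x))^{Cm}\le C\lambda^{-\gamma}$. Therefore
\begin{equation}\label{eq:conditional}
d(D_1,D_2)\le C\eta^{-1}\lambda^{-\gamma/m}.
\end{equation}

It remains to verify \eqref{eq:nondeg}. Let $h$ and $g$ be the potentials of $f_0$ and $f_1$ in $D_1$, so that $u_1=g+ah$. For $s,\tau\in(0,1]$, define the intervals
\[
I_j=\Bigl\{a\in\R:\Bigl|a+\frac{g(y_j)}{h(y_j)}\Bigr|<\tau e^{-nk_1(y_j)/s}\Bigr\},\qquad Z_{s,\tau}=\bigcup_jI_j.
\]
By Lemma \ref{lem:lower}(iii), we have $\sum_j|I_j|^s\le C\tau^s$. Hence $Z=\bigcap_{s,\tau}Z_{s,\tau}$ has zero $s$-dimensional Hausdorff measure for every $s>0$. If $a\notin Z$, then $a\notin Z_{s,\tau}$ for some $s$ and $\tau$. Lemma \ref{lem:lower}(i) now gives \eqref{eq:nondeg} with $\eta=c\tau$ and $m=C+n/s$, and (b) follows from \eqref{eq:conditional}.
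\end{proof}

\begin{rem}\label{rem:uniform}
The choice $s=1$ shows that $d(D_1,D_2)\le C\tau^{-1}|\log\eps|^{-\gamma}$ for all $a\in[-1,1]$ outside a set of length at most $\tau$. Here $C$ and $\gamma$ do not depend on $D_1$, $D_2$, $a$ or $\tau$.
\end{rem}

\section{Proof of Lemma \ref{lem:small}: Propagation of smallness}\label{sec:small}

Since $D_i\cap W=U\cap W$, the function $w\in H^1(\R^n)$ vanishes in $W\setminus U$. Consequently
\[
\int_WA\nabla w\cdot\nabla\varphi=(\Lambda_{D_1}f-\Lambda_{D_2}f)(\varphi),\qquad\varphi\in H^1_0(W).
\]
Let $\tilde w$ solve $L\tilde w=0$ in $W$ with $w-\tilde w\in H^1_0(W)$. Testing with $\varphi=w-\tilde w$ and using \eqref{eq:data}, we obtain
\[
\|w-\tilde w\|_{L^2(W)}\le C\eps.
\]
Moreover $|w|\le2$, and so $|\tilde w|\le2$ by the maximum principle.

Fix balls $B'\Subset W\setminus\overline U$ and $B''\Subset W\cap U$. We have $\|\tilde w\|_{L^2(B')}\le C\eps$, and local boundedness gives $|\tilde w|\le C\eps$ on $\frac12B'$. By Lemma \ref{lem:chain} in $W$, we get $|\tilde w|\le C\eps^c$ on $B''$. Thus $\|w\|_{L^2(B'')}\le C\eps^c$.

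As $Lw=0$ in $G\supset U$, local boundedness gives $|w|\le C\eps^c$ on $\frac12B''$. The centre $x''$ of $B''$ satisfies $k_G(x'')\le k_U(x'')\le C$ and $\delta_G(x'')\le R$. Lemma \ref{lem:chain} in $G$ completes the proof. \qed

\section{Proof of Lemma \ref{lem:decay}: Decay of the outer energy}\label{sec:decay}

Put $v_i=u_i-f\in H^1_0(D_i)$, so that $w=v_1-v_2$. Define
\[
\mathcal E=\sum_{i=1}^2\Bigl(|\nabla v_i|^2+\frac{v_i^2}{\delta_i^2}\Bigr)1_{D_i},\qquad E(t)=\int_{\{k>t\}}\mathcal E\,dx.
\]
The region of integration includes the set where $k=\infty$. The energy estimate and \eqref{eq:hardy} give $E(0)\le C$.

\textit{Step 1.} We bound $E(t+1)$ by an integral over the shell $S_t=\{t<k\le t+1\}$. Let
\[
\psi_t=\min\{1,(k-t)_+\}.
\]
The function $1-\psi_t$ is Lipschitz on $\R^n$ with compact support in $G$, and $|\nabla\psi_t|\le1_{S_t}/\delta_G$ almost everywhere. In particular, $\psi_t^2v_i\in H^1_0(D_i)$ for both values of $i$. Testing $Lv_i=-Lf$ with this function gives the Caccioppoli inequality
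\[
\int_{D_i}|\nabla(\psi_tv_i)|^2\le C\int_{D_i}v_i^2|\nabla\psi_t|^2+C\int_{D_i}\psi_t^2|\nabla f|^2.
\]
We apply \eqref{eq:hardy} to $\psi_tv_i$ in $D_i$ and sum over $i$. Since $\psi_t=1$ on the open set $\{k>t+1\}$, and $f$ is supported in $V$ with $D_i\cap V\subset U$, we obtain
\begin{equation}\label{eq:step1}
E(t+1)\le C\int_{S_t}\frac{v_1^2+v_2^2}{\delta_G^2}+C\,|U\cap\{k>t\}|.
\end{equation}

\textit{Step 2.} We estimate the right-hand side. The domain $U$ is Lipschitz, so $k\le k_U\le C\log(R/\delta_U)+C$ in $U$. Hence
\[
|U\cap\{k>t\}|\le|U\cap\{\delta_U<Ce^{-ct}\}|\le Ce^{-ct}.
\]
Next, $\delta_G=\min(\delta_1,\delta_2)$. At a point of $G$ where the minimum is $\delta_j$, we use $|v_{3-j}|\le|v_j|+|w|$ to get
\begin{equation}\label{eq:key}
\frac{v_1^2+v_2^2}{\delta_G^2}\le\frac{3v_j^2}{\delta_j^2}+\frac{2w^2}{\delta_G^2}\le3\mathcal E+\frac{2w^2}{\delta_G^2}.
\end{equation}
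On $S_t$ we have $|w|\le\sigma(t+1)$, and $\delta_G\ge\delta_U(x_0)e^{-t-1}$ by \eqref{eq:GP}. Inserting these bounds in \eqref{eq:step1}, we find
\[
E(t+1)\le C_2\bigl(E(t)-E(t+1)\bigr)+Ce^{2t}\sigma(t+1)^2+Ce^{-ct}.
\]

\textit{Step 3.} We fill the hole. With $q=C_2/(C_2+1)<1$, the last inequality yields
\[
E(t+1)\le qE(t)+Ce^{2t}\sigma(t+1)^2+Ce^{-ct}.
\]
The function $\sigma$ is non-decreasing. Iterating over $t=0,\dots,T-1$ therefore gives, with a smaller $c$,
\[
\int_{\{k>T\}}|\nabla w|^2\le2E(T)\le Ce^{-cT}+Ce^{2T}\sigma(T)^2.
\]
Finally, we test $Lw=0$ in $G$ with $(1-\psi_T)^2w$ and obtain
\[
\int_{\{k\le T\}}|\nabla w|^2\le C\int_{S_T}\frac{w^2}{\delta_G^2}\le Ce^{2T}\sigma(T+1)^2.
\]
The lemma is the sum of the last two estimates. \qed

\section{Proofs of Lemmas \ref{lem:lower} and \ref{lem:witness}: From potentials to domains}\label{sec:lower}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
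(i) Let $f_0$ be the input. The set $\partial U\cap V$ lies outside $D$, so $h=f_0$ there. On the rest of $\partial U$ we have $h\ge0=f_0$. Hence $h$ dominates the potential of $f_0$ in $U$, which is positive at $x_0$ and does not depend on $D$. The claim follows from Lemma \ref{lem:chain}.

(ii) We may assume $\|f\|\le1$. Choose $\xi\in\partial U$ with $f(\xi)\ne0$. Then $u(\xi)=f(\xi)$. By \eqref{eq:cont}, there is $x_1\in U$, independent of $D$, with $|u(x_1)|\ge|f(\xi)|/2$. Since $k_D(y,x_1)\le k_D(y)+k_U(x_1)$, Lemma \ref{lem:chain} gives
\[
\frac{|f(\xi)|}{2}\le C\Bigl(\sup_{B_D(y)}|u|\Bigr)^{\exp(-C(k_D(y)+1))},
\]
and the claim follows by taking logarithms.

(iii) Let $\{y_j\}$ be a maximal subset of $D$ with mutual quasihyperbolic distances at least $1/100$. Each $y\in D$ has $k_D(y,y_j)<1/100$ for some $j$, and then $y_j\in B_D(y)$ by \eqref{eq:GP}. The balls $B(y_j,\delta_D(y_j)/1000)$ are disjoint, so $\sum_j\delta_D(y_j)^n\le C$. Finally, $\delta_D(y_j)\ge\delta_U(x_0)e^{-k_D(y_j)}$ by \eqref{eq:GP}.
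\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:witness}]
Let $\mu=\sup|u_1-u_2|\le2$. By Theorem \ref{thm:potentials}, it suffices to prove the bound with $C\mu^c$ on the right-hand side.

If $i=1$, take $y=x$. As $D_2$ is solid, $B_{D_1}(x)\setminus D_2$ contains a ball of radius $c_0\delta_1(x)/8$. On this ball $|u_1|\le\mu$ by \eqref{eq:vanish}. Lemma \ref{lem:chain} in $D_1$ gives $|u_1|\le C\mu^c$ on $B_{D_1}(x)$.

If $i=2$, join $x_0$ to $x$ by a curve in $D_2$ of quasihyperbolic length at most $k_2(x)+1$. Let $a_0=\delta_U(x_0)/(16R)\le1/16$. The ratio $\delta_1/\delta_2$ exceeds $a_0$ at $x_0$ and vanishes at $x$. Let $y$ be the first point of the curve where it equals $a_0$. The arc from $x_0$ to $y$ lies in $D_1$, and
\[
k_1(y)\le(k_2(x)+1)/a_0.
\]
Put $r=\delta_1(y)=a_0\delta_2(y)$, so that $B(y,2r)\subset B_{D_2}(y)$. As $D_1$ is solid, $B(y,2r)\setminus D_1$ contains a ball of radius $c_0r$. On this ball $|u_2|\le\mu$ by \eqref{eq:vanish}. Lemma \ref{lem:chain} in $D_2$ gives $|u_2|\le C\mu^c$ on $B_{D_2}(y)$. Hence $|u_1|\le\mu+C\mu^c$ on the smaller ball $B_{D_1}(y)$.
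\end{proof}

\section{Proof of Theorem \ref{thm:scattering}: Sound-soft obstacles}\label{sec:scattering}

In this section $B_r=B(0,r)$, and constants are uniform over $\mathcal K$. We use the standard theory of the exterior Dirichlet problem in Lipschitz domains \cite{McL}. Choose $1<\rho_1<\rho<\rho_2$ so that $\kappa^2$ is below the first Dirichlet eigenvalue of $B_{\rho_2}$. The regular radial solution of $(\Delta+\kappa^2)\phi=0$ with $\phi(0)=1$ is then positive on $\overline{B_{\rho_2}}$. We extend it by a constant outside this ball and take
\[
A=\phi^2I,\quad U=\{1<|x|<\rho\},\quad V=\{\rho_1<|x|<\rho_2\},\quad D_i=B_\rho\setminus K_i.
\]
The $D_i$ are solid admissible H\"older domains with uniform constants. The Hausdorff distance between $K_1$ and $K_2$ is at most $Cd(D_1,D_2)$. Inside $B_{\rho_2}$, a function $v$ solves the Helmholtz equation if and only if $L(v/\phi)=0$.

\textit{Step 1.} We bound the scattered fields uniformly. Let $g\in L^2$ be supported in $\{1<|x|<\rho_1\}$. Let $\mathcal R_Kg$ be the outgoing solution of $(\Delta+\kappa^2)p=g$ outside $K$ with zero boundary values, extended by zero to $K$. We claim that
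\begin{equation}\label{eq:resolvent}
\|\mathcal R_Kg\|_{L^2(B_{2\rho_2})}\le C\|g\|_2.
\end{equation}

If not, there are solutions $p_l$, for varying obstacles, with $\|p_l\|_{L^2(B_{2\rho_2})}=1$ and $g_l\to0$. By Caccioppoli's inequality and Green's representation outside $B_\rho$, a subsequence converges weakly in $H^1_{\rm loc}(\R^n)$, strongly in $L^2_{\rm loc}(\R^n)$ and locally smoothly in $\{|x|>\rho_1\}$. The limit $p\ne0$ is an outgoing solution in $\{|x|>1\}$. We have
\[
\int_{B_\rho}\bigl(|\nabla p_l|^2-\kappa^2|p_l|^2\bigr)=\int_{\partial B_\rho}\overline{p_l}\,\partial_rp_l-\int g_l\overline{p_l}.
\]
Taking imaginary parts and using Rellich's lemma, we see that $p=0$ outside $B_1$. The real parts then give $\int|\nabla p|^2\le\kappa^2\int|p|^2$ with $p\in H^1_0(B_1)$. This forces $p=0$, a contradiction.

Fix $\chi\in C_c^\infty(B_{\rho_1})$ equal to $1$ near $\overline{B_1}$. If $v$ solves the Helmholtz equation near $\overline{B_\rho}$, its scattered field is
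\[
v^s=\mathcal R_K([\Delta,\chi]v)-\chi v.
\]
By \eqref{eq:resolvent} and interior estimates,
\begin{equation}\label{eq:scattered}
\|v^s\|_{L^2(B_{2\rho_2})}+\|v^s\|_{C^1(\overline V)}\le C\|v\|_{C^1(\overline{B_\rho})}.
\end{equation}

\textit{Step 2.} We reduce to a measurement of current. Let $\Psi_i(\cdot,\omega)$ be the total field for $K_i$. We use the far-field to near-field estimate of \cite{Isa}; see also \cite{RS}. It states that an outgoing solution in $\{|x|>1\}$, with a given bound in $L^2(B_{2\rho_2}\setminus B_1)$ and with far-field pattern of $L^2$ norm at most $\eps$, has $C^1(\overline V)$ norm at most
\[
\eps'=C\exp(-c|\log\eps|^{1/2}).
\]
By \eqref{eq:scattered}, this applies to $\Psi_1-\Psi_2$.

Choose $0\le\zeta\in C_c^\infty(V)$ equal to $1$ near $\partial B_\rho$. In $D_i$, the function $\Psi_i/\phi$ is the potential of the complex input $f_i=\zeta\Psi_i/\phi$, and $\|f_i\|\le C$. Moreover,
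\[
\|\Lambda_{D_1}f_1-\Lambda_{D_2}f_1\|\le\|\Lambda_{D_1}f_1-\Lambda_{D_2}f_2\|+C\|f_1-f_2\|\le C\eps'.
\]
We may assume $C\eps'\le1/20$, as the theorem is trivial otherwise. The point $y$ in Lemma \ref{lem:witness} does not depend on the input, so the lemma applies to the real and imaginary parts of $f_1$ simultaneously. Thus \eqref{eq:nondeg} for $u_1=\Psi_1/\phi$ implies \eqref{eq:conditional}, with $\lambda\ge c|\log\eps|^{1/2}$. It remains to prove \eqref{eq:nondeg} for most directions.

\textit{Step 3.} For a probability measure $\nu$ on $\partial B_\rho$, let
\[
F_\nu(\omega)=\int\Psi_1(x,\omega)\,d\nu(x).
\]
We show that $\sup_{S^{n-1}}|F_\nu|\ge c$.

Let $Q$ solve the Helmholtz equation in $B_{\rho_2}\setminus K_1$, with $Q=0$ on $\partial K_1$ and $Q=1$ on $\partial B_{\rho_2}$. The maximum principle for $Q/\phi$ gives $0\le Q\le C$. Comparison in the annulus $\{1<|x|<\rho_2\}$ gives $Q\ge c_1>0$ on $\partial B_\rho$. Green's formula in an annulus containing $\partial B_\rho$ splits $Q$ into a solution $v$ in a fixed ball larger than $B_\rho$ and an outgoing solution. By uniqueness, $Q=v+v^s$.

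As $K_1$ varies, the functions $v$ are locally uniformly bounded in that ball, and hence precompact in $C^1(\overline{B_\rho})$. Each of them is a limit of Herglotz waves
\[
v_g(x)=\int_{S^{n-1}}e^{i\kappa x\cdot\omega}g(\omega)\,d\omega,
\]
namely of the partial sums of its expansion in spherical waves. By \eqref{eq:scattered}, we can therefore choose $g$ from a fixed finite set so that
\[
\Bigl|\int_{S^{n-1}}\Psi_1(x,\omega)g(\omega)\,d\omega-Q(x)\Bigr|\le\frac{c_1}2,\qquad x\in\partial B_\rho.
\]
Integration against $\nu$ gives $|\int F_\nu g|\ge c_1/2$, which proves the claim.

\textit{Step 4.} There is $\beta>0$ such that
\begin{equation}\label{eq:sublevel}
|\{\omega\in S^{n-1}:|F_\nu(\omega)|<s\}|\le Cs^\beta,\qquad s>0.
\end{equation}
Indeed, on $\partial B_\rho$ we have $\Psi_1(\cdot,\omega)=e^{i\kappa x\cdot\omega}+\mathcal R_{K_1}([\Delta,\chi]e^{i\kappa x\cdot\omega})$. This formula extends $F_\nu$ to an entire function on $\mathbb C^n$, locally bounded uniformly in $\nu$ and $K_1$. By Montel's theorem, the closure of this family is compact. By Step 3, none of its members vanishes identically on the sphere.

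Given a member $F$ and a point of the sphere, analyticity provides a local coordinate and an order $l\ge0$ such that the $l$-th derivative of $\operatorname{Re}F$ or $\operatorname{Im}F$ along that coordinate is non-zero at the point. It stays bounded away from zero at nearby points and for nearby members. If $l=0$, then $\{|F|<s\}$ misses this neighbourhood for small $s$. If $l\ge1$, the elementary sublevel estimate on intervals and Fubini's theorem bound its measure there by $Cs^{1/l}$. Compactness gives \eqref{eq:sublevel}.

\textit{Step 5.} Let $h$ be the potential of the positive input $\zeta$ in $D_1$. Then $h(y_j)$ is the $L$-harmonic measure of $\partial B_\rho$ seen from $y_j$. Let $\nu_j$ be the normalized restriction of this measure to $\partial B_\rho$. Since $\phi$ is constant on $\partial B_\rho$ and $u_1=0$ on $\partial K_1$, we have
\[
|u_1(y_j)|=c\,h(y_j)\,|F_{\nu_j}(\omega)|.
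\]
Discard the directions with $|F_{\nu_j}(\omega)|<se^{-nk_1(y_j)/\beta}$ for some $j$. By \eqref{eq:sublevel} and Lemma \ref{lem:lower}(iii), their measure is at most $Cs^\beta$, which is at most $\tau$ if $s=c\tau^{1/\beta}$. For the remaining directions, Lemma \ref{lem:lower}(i) gives \eqref{eq:nondeg} with $\eta=c\tau^{1/\beta}$ and $m=C+n/\beta$. The theorem follows with $b=1/\beta$. \qed

\section{The necessity of the logarithm and of the H\"older condition}\label{sec:necessity}

Let $L=\Delta$. We use oscillating boundaries, as in \cite{Ale97}. For an integer $N\ge10$, put $r_N=1-2/N$. Let $h_N$ be the radial harmonic function equal to $1$ on $|z|=1/4$ and to $0$ on $|z|=r_N$. With a small fixed $a=a(n)>0$, define
\[
p_N(z)=\frac aN\operatorname{Re}(z_1+iz_2)^N\bigl(1-(4|z|)^{2-n-2N}\bigr).
\]
This function is harmonic for $z\ne0$ and vanishes on $|z|=1/4$. For $1/4\le|z|\le1$ we have $|p_N|\le a/N$ and $|\nabla p_N|\le Ca$. For $1/4\le|z|\le1/2$ we have $|\nabla p_N|\le C2^{-N}$. Since $a$ is small, $-\partial_r(h_N+p_N)$ is comparable to $1$. Hence the domains
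\[
\Omega_1^N=\{1/4<|z|<r_N\},\qquad\Omega_2^N=\{1/4<|z|<1:h_N+p_N>0\}
\]
are uniformly Lipschitz, and their outer boundaries are within distance $1/N$ of each other. As $p_N(r_Ne_1)\ge c/N$, we also have
\begin{equation}\label{eq:gap}
\delta_{\Omega_2^N}(r_Ne_1)\ge c/N,\qquad r_Ne_1\notin\Omega_1^N.
\end{equation}

Take $U=\{1/4<|z|<1/2\}$, $V=B(0,1/2)$ and a positive input equal to $1$ on $|z|\le1/4$. The potentials are $h_N$ and $h_N+p_N$, so \eqref{eq:data} holds with $\eps=C2^{-N}$. Both $d(\Omega_1^N,\Omega_2^N)$ and $\sup|u_1-u_2|$ are at least $c/N$. Thus no modulus better than $|\log\eps|^{-1}$ is possible in Theorem \ref{thm:main}(a) or in Theorem \ref{thm:potentials}, in any dimension.

Now let $n=2$ and let $\Phi$ map the unit disc conformally onto a bounded domain $O$. Transport $U$, $V$ and the input by $\Phi$, and consider the family
\[
\mathcal F(O)=\{\Phi(e^{i\vartheta}\Omega_l^N):\vartheta\in\R,\ N\ge10,\ l=1,2\}.
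\]
The complement of each member consists of a fixed closed Jordan domain and an unbounded connected set. The members are therefore admissible with uniform constants.

\begin{proposition}\label{prop:necessity}
Every $D\in\mathcal F(O)$ satisfies
\begin{equation}\label{eq:inherit}
k_D\le C\bigl(k_O+\log(\delta_O/\delta_D)+1\bigr)\quad\text{in } D.
\end{equation}
Moreover, \eqref{eq:data} implies \eqref{eq:log} uniformly in $\mathcal F(O)$ if and only if $O$ satisfies \eqref{eq:holder} for some $M$.
\end{proposition}

\begin{proof}
By Koebe's theorem, if $\Omega$ is a subdomain of the disc and $z\in\Omega$, then
\begin{equation}\label{eq:koebe}
\tfrac14|\Phi'(z)|\delta_\Omega(z)\le\delta_{\Phi(\Omega)}(\Phi(z))\le4|\Phi'(z)|\delta_\Omega(z).
\end{equation}
Hence $\Phi$ distorts quasihyperbolic distances by a factor of at most $4$. In particular, for $x=\Phi(z)$, the quantities $k_O(x)+1$ and $1-\log(1-|z|)$ are comparable.

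Let $D=\Phi(\Omega)\in\mathcal F(O)$. Since $\Omega$ is uniformly Lipschitz, we have $k_D(x)\le C\log(1/\delta_\Omega(z))+C$. By \eqref{eq:koebe}, $\delta_\Omega(z)$ is comparable to $(1-|z|)\delta_D(x)/\delta_O(x)$. This proves \eqref{eq:inherit}. If $O$ satisfies \eqref{eq:holder}, the family thus consists of H\"older domains with a uniform constant, and Theorem \ref{thm:main}(a) applies.

Conversely, assume \eqref{eq:log}, where we may take $\gamma\le1$. By conformal invariance of the Dirichlet integral, the pair with parameters $\vartheta$ and $N$ satisfies \eqref{eq:data} with $\eps=C2^{-N}$. By \eqref{eq:gap} and \eqref{eq:koebe}, for large $N$ we get
\[
|\Phi'(r_Ne^{i\vartheta})|/N\le CN^{-\gamma}.
\]
The maximum principle gives $|\Phi'(z)|\le C(1-|z|)^{\gamma-1}$ in the disc. Therefore $\delta_O(\Phi(z))\le C(1-|z|)^\gamma$, and $O$ satisfies \eqref{eq:holder}.
\end{proof}

By \eqref{eq:inherit}, the family inherits the quasihyperbolic growth of $O$. So the logarithm in \eqref{eq:holder} cannot be replaced by the growth rate of any bounded simply connected domain that is not a H\"older domain. For example, domains with an outward cusp rule out every positive power of $1/\delta_D$.

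\section{Examples}\label{sec:examples}

We close with an informal discussion of the hypotheses.

\subsection*{Example 1: Fractals and cracks}
John domains satisfy \eqref{eq:holder}. A disc with a closed von Koch snowflake removed is thus a solid admissible H\"older domain, and all of Theorem \ref{thm:main} applies to it. A ball with finitely many disjoint flat discs of codimension one removed is an admissible H\"older domain that is not solid. It is covered by part (a).

\subsection*{Example 2: Close Lipschitz domains with a bad intersection}
Attach a row of congruent, slender triangular teeth of size $r$ to a flat side of a planar domain. Let them lean to the left in $D_1$ and to the right in $D_2$. The Lipschitz constants do not depend on $r$, and $d(D_1,D_2)\le Cr$. The teeth cross, so $D_1\cap D_2$ has many components. This is why Section \ref{sec:decay} must avoid any assumption on the intersection.

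\subsection*{Example 3: The thickness assumptions}
Removing a point from a domain changes $d$ but not the potential, so some condition like \eqref{eq:cdc} is needed in Theorem \ref{thm:main}. If $u_1$ changes sign away from $U\cup V$, one can cut $D_1$ along a small smooth piece of the nodal set, again without changing the potential. Hence solidity cannot be dropped from parts (b) and (c).

\end{document}
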